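\documentclass[reqno,11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\NB}{\mathcal{N}^{\mathrm{N}}_{\mathbb{B}^d}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{P\'olya's conjecture for Neumann balls via a Jacobi matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of P\'olya's conjecture for the Neumann Laplacian on a Euclidean ball of any dimension $d\ge3$. We bound the counting function from below by the trace of a function of one Jacobi matrix. Testing this trace on vectors of Bessel values gives the exact Weyl term plus a remainder, which is controlled by summation by parts. The proof needs no estimates of Bessel zeros or phases, no lattice-point bounds, and no computer assistance. For $d\ge5$, all dimensions and frequencies are covered by the positivity of one family of binary quadratic forms.
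\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

For a bounded Lipschitz domain $\Omega\subset\mathbb{R}^d$, let $0=\mu_1<\mu_2\le\dots$ be the eigenvalues of the Neumann Laplacian, listed with multiplicity, and let
\[
\mathcal{N}^{\mathrm N}_\Omega(\lambda):=\#\{n:\mu_n\le\lambda^2\}.
\]
P\'olya \cite{Pol54} conjectured that this function never falls below the leading term of its Weyl asymptotics. For the unit ball $\mathbb{B}^d$, that term is
\[
w_d\lambda^d,\qquad w_d:=\frac{1}{2^d\,\Gamma\left(\frac d2+1\right)^2}.
\]

The conjecture and its Dirichlet counterpart hold for tiling domains \cite{Pol61,Kel66}. Filonov, Levitin, Polterovich, and Sher \cite{FLPS23} proved both for the disk, and the Dirichlet one for all balls. The remaining case for balls was settled by the same authors \cite{FLPS26} and, independently, by Li \cite{Li26a}.

\begin{theorem}\label{thm:main}
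If $d\ge3$, then $\NB(\lambda)\ge w_d\lambda^d$ for all $\lambda\ge0$.
\end{theorem}

Both of these proofs have a computer-assisted step. Li later found a proof without one, as part of his work on spherical shells \cite{Li26b}. All three follow a common scheme. Above a frequency of order $d^{3/2}$, uniform bounds for Bessel phase functions lead to a weighted lattice sum, which is compared with an integral. At lower frequencies one uses radial trial functions. Much of the work goes into the explicit estimates needed to make the ranges meet in every dimension.

The purpose of this paper is to prove Theorem \ref{thm:main} without this scheme. We fix $\lambda$ and treat the angular momentum as the spectral parameter. The Bessel recurrence and the Neumann condition then become the eigenvalue equation of a Jacobi matrix $T$, and
\[
\NB(\lambda)\ge\operatorname{Tr}f(T),
\]
where $f(x)$ is the number of linearly independent spherical harmonics of degree at most $x$. Since $f(x)$ grows like $x^{d-1}$, this trace resembles a Riesz mean of $T$, and can be estimated by averaging over trial vectors. The main term of the estimate is exactly $w_d\lambda^d$.

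For $d\ge5$ no splitting into frequency ranges occurs. For $d=3,4$ we set aside only an initial interval, on which the constant and linear trial functions suffice. The only facts about Bessel functions that we import are textbook ones.

\begin{remark}\label{rem:credit}
Several ingredients have predecessors. The zeros of $\nu\mapsto J_\nu(\lambda)$ are known to be the eigenvalues of a Jacobi matrix, see \cite{IAMC96}. Closest to our viewpoint is the recent paper of Baur \cite{Bau26}, who expresses the Dirichlet counting functions of balls through these zeros and deduces P\'olya's inequality for the Dirichlet disk from a sum rule. He also announces Neumann analogues of his formulae, and leaves open whether his method gives a direct proof for Dirichlet balls with $d\ge3$. Summation over radial levels, with a convex minorant of $f$, is applied to the approximating lattice sum in \cite{Li26a,Li26b}. Averaging over trial vectors is the method of Kr\"oger \cite{Kro92}, developed further by Laptev \cite{Lap97} and by Harrell and Stubbe \cite{HS18}. The new parts here are the trace inequality of Theorem \ref{thm:trace} and the treatment of its remainder.
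\end{remark}

\subsection*{Plan of the paper}
In \S\ref{sec:prelim} we fix the notation and state three lemmas on Bessel functions. The trace inequality is proved in \S\ref{sec:trace}, and Theorem \ref{thm:main} is deduced from it in \S\ref{sec:minorants}. Two of the lemmas of \S\ref{sec:prelim} are proved in Appendix \ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and setup}

Theorem \ref{thm:main} is trivial for $\lambda=0$, so we fix $d\ge3$ and $\lambda>0$. Sums over $m$ run over $\mathbb{N}_0=\{0,1,\dots\}$ unless indicated otherwise, and $x_+:=\max\{x,0\}$.

For $j\in\mathbb{N}_0$, set $b_{j,0}:=0$ and $b_{j,m}:=\binom{m+j-1}{j}$ for $m\ge1$. Then
\begin{equation}\label{eq:binom}
m\,b_{j,m+1}=(m+j)\,b_{j,m},\qquad \sum_{i=0}^m b_{j,i}=b_{j+1,m}.
\end{equation}
The space of spherical harmonics of degree $m$ in $j+2$ variables has dimension
\[
\kappa_{j+2,m}=b_{j,m+1}+b_{j,m}.
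\]
By \eqref{eq:binom}, $\sum_{i=0}^m\kappa_{d,i}=\kappa_{d+1,m}$, and hence
\begin{equation}\label{eq:K}
K_m:=\sum_{i=0}^{m-1}\kappa_{d,i}=\frac{(2m+d-3)\,m(m+1)\cdots(m+d-3)}{(d-1)!}.
\end{equation}
The function $f$ of the Introduction is
\[
f(x):=\sum_{0\le m\le x}\kappa_{d,m}=
\begin{cases}
0,&x<0,\\
K_{\lfloor x\rfloor+1},&x\ge0.
\end{cases}
\]
Since $\kappa_{d,m}\ge1$, we have $f(x)\ge x_+$.

Put
\[
a:=\frac d2-1,\qquad v_m:=J_{m+a}(\lambda),\qquad \beta_m=\beta_m(\lambda):=\lambda v_{m+1}-m v_m.
\]
The standard recurrence relations \cite[\S10.6(i)]{DLMF} read
\begin{equation}\label{eq:rec}
\lambda(v_m+v_{m+2})=(2m+d)\,v_{m+1},\qquad
\frac{\dr}{\dr\lambda}\left(\lambda^{-a}v_m\right)=-\lambda^{-a-1}\beta_m.
\end{equation}
The bound $|J_\nu(\lambda)|\le(\lambda/2)^\nu/\Gamma(\nu+1)$, $\nu\ge0$, see \cite[Eq.~10.14.4]{DLMF}, shows that $v_m$ and $\beta_m$ decay faster than any power of $m$, locally uniformly in $\lambda$. This justifies the manipulations with series below.

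Separation of variables gives
\begin{equation}\label{eq:N}
\NB(\lambda)=\sum_m\kappa_{d,m}\,n_m,
\end{equation}
where $n_m$ is the number of zeros of the derivative of $t^{-a}J_{m+a}(t)$ in $(0,\lambda]$, increased by one if $m=0$ to account for the constant eigenfunction. By \eqref{eq:rec}, these are the zeros of $\beta_m(t)$.

\subsection{Properties of the sequences $v_m$ and $\beta_m$}

The first lemma follows from \eqref{eq:rec} by summation by parts, see \S\ref{proof:sums}.

\begin{lemma}\label{lem:sums}
For $m\in\mathbb{N}_0$,
\begin{equation}\label{eq:E}
E_m:=\lambda^2\left(v_m^2+v_{m+1}^2\right)-(2m+d-1)\lambda v_mv_{m+1}=\sum_{i>m}(2i+d-2)\,v_i^2.
\end{equation}
For $j\in\mathbb{N}_0$,
\begin{align}
\sum_m\kappa_{j+2,m}\,v_m\beta_m&=(d-2-j)\sum_m b_{j,m}v_m^2,\label{eq:I}\\
\sum_m\kappa_{j+2,m}\,\beta_m^2&=(d-2-j)\sum_m b_{j,m}v_m\beta_m+\sum_m(2m+d-2)\,b_{j+1,m}v_m^2.\label{eq:II}
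\end{align}
\end{lemma}

In particular, taking $j=d-2$ in \eqref{eq:I} gives
\begin{equation}\label{eq:null}
\sum_m\kappa_{d,m}\,v_m\beta_m=0.
\end{equation}

The second lemma is the source of the Weyl term. Its first identity is a classical case of Gegenbauer's addition theorem, see \cite[\S5.5]{Wat}.

\begin{lemma}\label{lem:weyl}
We have
\[
\sum_m\kappa_{d,m}\,v_m^2=w_{d-2}\lambda^{d-2},\qquad
\sum_m K_m\sum_{n\ge0}v_{m+n}^2=w_d\lambda^d.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rec} and \eqref{eq:null}, the sum $\sum_m\kappa_{d,m}(\lambda^{-a}v_m)^2$ does not depend on $\lambda$. As $\lambda\to0$, only the term $m=0$ survives, and it tends to $2^{-2a}\Gamma(a+1)^{-2}=w_{d-2}$. This proves the first identity. In the second, $v_0^2$ has coefficient $K_0=0$, and $v_{l+1}^2=J_{l+d/2}(\lambda)^2$ has coefficient $K_1+\dots+K_{l+1}=\kappa_{d+2,l}$. So the second identity is the first one in dimension $d+2$.
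\end{proof}

The third lemma will give a Bessel inequality for our trial vectors. It is proved in \S\ref{proof:hankel}.

\begin{lemma}\label{lem:hankel}
The Hankel matrix $V:=(v_{m+n})_{m,n\ge0}$ has norm at most one on $\ell^2(\mathbb{N}_0)$. In particular, $\sum_m v_m^2\le1$.
\end{lemma}

\section{A lower bound via a Jacobi matrix}\label{sec:trace}

\subsection{Main result and approach}

In the real space $\ell^2(\mathbb{N}_0)$, with standard basis $e_0,e_1,\dots$, consider
\[
T=T_\lambda:=
\begin{pmatrix}
0&\lambda/\sqrt2&&&\\
\lambda/\sqrt2&-(a+1)&\lambda/2&&\\
&\lambda/2&-(a+2)&\lambda/2&\\
&&\lambda/2&-(a+3)&\ddots\\
&&&\ddots&\ddots
\end{pmatrix}.
\]
This is a bounded symmetric perturbation of its diagonal part, so it is self-adjoint and bounded above, and has compact resolvent. An eigenvector is determined by its zeroth entry, which is therefore non-zero. Thus the eigenvalues $x_1>x_2>\dots\to-\infty$ are simple. Let $\phi_1,\phi_2,\dots$ be the corresponding orthonormal basis of eigenvectors, and let
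\[
\rho:=\sum_k\langle\phi_k,e_0\rangle^2\,\delta_{x_k}
\]
be the spectral measure of $e_0$. It is a probability measure.

Our trial vectors are
\[
\psi_m:=\left(\frac{v_m}{\sqrt2},\,v_{m+1},\,v_{m+2},\dots\right),\qquad m\in\mathbb{N}_0.
\]
They lie in the domain of $T$. By \eqref{eq:rec}, all entries of $(T-m)\psi_m$ except the zeroth vanish:
\begin{equation}\label{eq:key}
(T-m)\psi_m=\frac{\beta_m}{\sqrt2}\,e_0.
\end{equation}

The main result of this section turns minorants of $f$ into lower bounds for the counting function.

\begin{theorem}\label{thm:trace}
Suppose that numbers $s_m$ and functions $\Phi_m$, $m\in\mathbb{N}_0$, satisfy
\begin{equation}\label{eq:minorant}
f(x)\ge K_m+s_m(x-m)+(x-m)^2\,\Phi_m(x)\qquad\text{for all }x\in\mathbb{R},
\end{equation}
and that $|s_m|+|\Phi_m(x)|\le C(1+m)^C(1+|x|)$ for some constant $C$. Then
\begin{equation}\label{eq:trace}
2\left(\NB(\lambda)-w_d\lambda^d\right)\ge\int f\,\dr\rho
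+\sum_m\left(\beta_m^2\int\Phi_m\,\dr\rho-(\kappa_{d,m}-s_m)\,v_m\beta_m-K_mv_m^2\right).
\end{equation}
\end{theorem}

The proof uses the first of the next two propositions. The second contains all that we will need to know about $\rho$.

\begin{prop}\label{prop:count}
We have $\NB(\lambda)\ge\sum_k f(x_k)$.
\end{prop}

\begin{prop}\label{prop:rho}
We have
\[
\int x\,\dr\rho=0,\qquad \int x_+\,\dr\rho\ge\frac{\lambda^2}{2\sqrt{3\lambda^2+d^2}}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
The sequence $(\langle\phi_k,\psi_m\rangle)_{m\ge0}$ equals $V\xi$, where $\xi$ is obtained from $\phi_k$ by dividing its zeroth entry by $\sqrt2$. By Lemma \ref{lem:hankel},
\[
1\ge\frac12\langle\phi_k,e_0\rangle^2+\sum_m\langle\phi_k,\psi_m\rangle^2.
\]
Multiply by $f(x_k)\ge0$, sum over $k$, and apply Proposition \ref{prop:count} to get
\[
\NB(\lambda)\ge\frac12\int f\,\dr\rho+\sum_m\sum_k f(x_k)\langle\phi_k,\psi_m\rangle^2.
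\]
By \eqref{eq:minorant} and \eqref{eq:key}, the inner sum is at least
\begin{multline*}
K_m\|\psi_m\|^2+s_m\langle(T-m)\psi_m,\psi_m\rangle+\sum_k\Phi_m(x_k)\langle\phi_k,(T-m)\psi_m\rangle^2\\
=K_m\sum_{n\ge0}v_{m+n}^2+\frac12\left(-K_mv_m^2+s_mv_m\beta_m+\beta_m^2\int\Phi_m\,\dr\rho\right).
\end{multline*}
Summing over $m$ and using Lemma \ref{lem:weyl} and \eqref{eq:null}, we obtain \eqref{eq:trace}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:count}}

For $t\in[0,\lambda]$, let $x_1(t)>x_2(t)>\dots$ be the eigenvalues of $T_t$; they are simple at $t=0$ as well. They are continuous in $t$ by the min-max principle, and $x_k(0)\le0$.

Fix $m\in\mathbb{N}_0$. For each $k$ with $x_k(\lambda)\ge m$, choose $t_k\in[0,\lambda]$ such that $x_k(t_k)=m$. The $t_k$ are distinct, because the eigenvalues are simple. The case $t_k=0$ can occur only if $m=0$. If $t_k>0$, write \eqref{eq:key} at the frequency $t_k$ and take its inner product with the $k$th eigenvector of $T_{t_k}$. The left-hand side gives zero and the zeroth entry of the eigenvector is non-zero, so $\beta_m(t_k)=0$. Hence $n_m\ge\#\{k:x_k\ge m\}$, and \eqref{eq:N} yields
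\[
\NB(\lambda)\ge\sum_k\sum_{0\le m\le x_k}\kappa_{d,m}=\sum_kf(x_k),
\]
as claimed.\qed

\subsection{Proof of Proposition \ref{prop:rho}}

We have $Te_0=\frac{\lambda}{\sqrt2}e_1$ and $Te_1=\frac{\lambda}{\sqrt2}e_0-\frac d2e_1+\frac\lambda2e_2$. Therefore
\[
\int x\,\dr\rho=0,\qquad\int x^2\,\dr\rho=\frac{\lambda^2}{2},\qquad
\int x^4\,\dr\rho=\|T^2e_0\|^2=\frac{\lambda^2}{2}\cdot\frac{3\lambda^2+d^2}{4}.
\]
By the first of these equalities and H\"older's inequality,
\[
2\int x_+\,\dr\rho=\int|x|\,\dr\rho\ge\left(\int x^2\,\dr\rho\right)^{3/2}\left(\int x^4\,\dr\rho\right)^{-1/2}=\frac{\lambda^2}{\sqrt{3\lambda^2+d^2}},
\]
as claimed.\qed

\section{Choosing the minorants: proof of Theorem \ref{thm:main}}\label{sec:minorants}

It remains to choose $s_m$ and $\Phi_m$ so that the right-hand side of \eqref{eq:trace} is non-negative. The term to be compensated is $-\sum_mK_mv_m^2$, and identity \eqref{eq:II} allows us to offset it against the terms containing $\beta_m^2$.

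\subsection{Cubic minorants}\label{sec:cubic}

Let $d\ge4$ and $c:=d-3\ge1$. For $x\ge0$, set
\[
\eps(x):=\frac{1}{(c+2)!}\prod_{i=1}^{c-1}(x+i),\qquad
h(x):=\frac{x(2x+c)}{x+c}\,\eps(x)=\left(2x-c+\frac{c^2}{x+c}\right)\eps(x).
\]
By \eqref{eq:K}, $K_m=(m+c)^2h(m)$. The function $h$ is a product of non-negative, non-decreasing, convex functions, so it has these three properties itself. Let $\ell_m$ be the affine function which agrees with $h$ at $m$ and $m+1$. It is non-decreasing, and $\ell_m(M)\le h(M)$ for every $M\in\mathbb{N}_0$. It follows that
\begin{equation}\label{eq:cubic}
f(x)\ge(x+c)^2\,\ell_m(x)\qquad\text{for all }x\in\mathbb{R}.
\end{equation}
Indeed, if $x<0$, then $\ell_m(x)\le h(0)=0$. If $x\ge0$ and $M=\lfloor x\rfloor+1$, then the right-hand side is at most $(M+c)^2h(M)=f(x)$.

We now put \eqref{eq:cubic} in the form \eqref{eq:minorant}. Suppressing the dependence on $m$, write
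\[
y:=m+c,\qquad u:=2m+c,\qquad \sigma:=c\left(\frac uy+\frac1{y+1}\right).
\]
Since $\eps(m+1)=\frac{y}{m+1}\eps(m)$, we have
\[
h(m)=\eps(m)\,\frac{mu}{y},\qquad
h(m+1)-h(m)=\eps(m)\left(\frac{(u+2)y}{y+1}-\frac{mu}{y}\right)=\eps(m)\,\sigma.
\]
Expanding the cubic in \eqref{eq:cubic} about $x=m$ gives \eqref{eq:minorant} with
\[
\Phi_m(x)=\eps(m)\left(\frac{mu}{y}+\sigma(2y+x-m)\right)=\eps(m)\bigl((c+1)u+c+\sigma(x+c-1)\bigr).
\]
The cubic equals $K_{m+1}$ at $x=m+1$, so $\kappa_{d,m}-s_m=\Phi_m(m+1)$. As $\Phi_m$ is affine and $\rho$ has mean zero, $\int\Phi_m\,\dr\rho=\Phi_m(0)$. Thus Theorem \ref{thm:trace} gives
\begin{equation}\label{eq:Qsum}
2\left(\NB(\lambda)-w_d\lambda^d\right)\ge\int f\,\dr\rho+\sum_m\eps(m)\,Q_m,
\end{equation}
where
\[
Q_m:=\bigl((c+1)u+c+(c-1)\sigma\bigr)\beta_m^2-\left((2c+1)u+c+\frac{cy}{y+1}\right)v_m\beta_m-muy\,v_m^2.
\]

Next we rewrite Lemma \ref{lem:sums} in this notation. Set
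\begin{align*}
X_m&:=u\,v_m\beta_m-m\,v_m^2,\\
Y_m&:=(c+1)u\,\beta_m^2-(c+1)m\,v_m\beta_m-(u+1)my\,v_m^2,\\
Z_m&:=c\left(1+\frac{m}{y-1}\right)\beta_m^2-\frac{2cm}{y-1}\,v_m\beta_m-(u+1)m\,v_m^2\qquad(\text{for }c\ge2).
\end{align*}
After division by $(c+1)(c+2)\eps(m)$, the numbers
\[
b_{c,m},\quad b_{c,m+1},\quad b_{c+1,m},\quad b_{c-1,m+1},\quad b_{c-1,m}
\qquad\text{become}\qquad
m,\quad y,\quad\frac{my}{c+1},\quad c,\quad\frac{cm}{y-1},
\]
the last one for $c\ge2$. Also, $2m+d-2=u+1$. Hence \eqref{eq:I} with $j=c$, and \eqref{eq:II} with $j=c$ and $j=c-1$, state respectively that
\begin{equation}\label{eq:XYZ}
\sum_m\eps(m)X_m=0,\qquad\sum_m\eps(m)Y_m=0,\qquad\sum_m\eps(m)Z_m=0.
\end{equation}

\subsection{Dimensions five and higher}

Let $c\ge2$. By \eqref{eq:XYZ}, we may replace $Q_m$ in \eqref{eq:Qsum} by
\begin{equation}\label{eq:form}
Q_m+(2c+1)X_m-Y_m-Z_m=A_m\beta_m^2+B_mv_m\beta_m+3m^2v_m^2,
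\end{equation}
where
\[
A_m=(c-1)\sigma-\frac{cm}{y-1},\qquad
B_m=(c+1)m-c\left(\frac{2(c-1)}{y-1}-\frac{1}{y+1}\right).
\]

Let $m\ge1$. Since $\sigma\ge c\left(1+\frac my\right)$, $m\le y-1$, and $y\ge3$,
\[
A_m\ge c(c-1)\left(1+\frac my-\frac{m}{y-1}\right)\ge\frac23\,c(c-1).
\]
The large bracket in $B_m$ lies between $0$ and $2$, so $|B_m|\le(c+1)m$. Therefore
\[
B_m^2\le(c+1)^2m^2\le8c(c-1)\,m^2\le4A_m\cdot3m^2,
\]
and \eqref{eq:form} is non-negative.

For $m=0$ we adjust the minorant. Take the average of \eqref{eq:cubic} and the inequality $f(x)\ge x$, with weights $\frac{c+1}{c+2}$ and $\frac1{c+2}$. Since $K_0=0$ and $\kappa_{d,0}=1$, this replaces $Q_0$ in \eqref{eq:Qsum} by
\[
\frac{c+1}{c+2}\,Q_0=2c^2\beta_0^2-c(2c+1)\,v_0\beta_0.
\]
Adding $(2c+1)X_0-Y_0-Z_0$ gives $c(c-2)\beta_0^2\ge0$.

Every term on the right of \eqref{eq:Qsum} is now non-negative. This proves Theorem \ref{thm:main} for $d\ge5$.

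\subsection{Dimension four}

Since $w_4=\frac1{64}$, the zero eigenvalue takes care of $\lambda^2\le8$. Let $\lambda^2\ge8$. We have $c=1$, $\eps(m)=\frac16$, and
\[
Q_m+2X_m-Y_m=\beta_m^2-\left(2+\frac{m+1}{m+2}\right)v_m\beta_m+m(m-1)\,v_m^2\ge-\frac94\,v_m^2.
\]
By \eqref{eq:XYZ} and Lemma \ref{lem:hankel}, the sum in \eqref{eq:Qsum} is at least $-\frac38$. By Proposition \ref{prop:rho},
\[
\int f\,\dr\rho\ge\int x_+\,\dr\rho\ge\frac{4}{\sqrt{40}}>\frac38.
\]
This proves Theorem \ref{thm:main} for $d=4$.

\subsection{Dimension three}

Here $w_3=\frac{2}{9\pi}$. The Rayleigh quotient is at most $5$ on the four-dimensional space of affine functions on $\mathbb{B}^3$, so $\mu_4\le5$. As $5^{3/2}w_3<1$ and $12^{3/2}w_3<4$, the theorem holds for $\lambda^2\le12$. Let $\lambda^2\ge12$.

We have $\kappa_{3,m}=2m+1$, $K_m=m^2$, and $f(x)\ge\max\{x,x_+^2\}$. Recall that $\kappa_{2,0}=1$ and $\kappa_{2,m}=2$ for $m\ge1$. We take
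\[
s_m=\kappa_{3,m}-\tfrac12\kappa_{2,m},\qquad\Phi_m=\tfrac12\kappa_{2,m}\,\mathbf{1}_{[0,\infty)}.
\]
For $m\ge1$, the right-hand side of \eqref{eq:minorant} equals $x^2$ if $x\ge0$ and is negative if $x<0$. For $m=0$ it equals $\frac12(x+x_+^2)$. So \eqref{eq:minorant} holds. Set
\[
\mathcal{B}:=\frac12\sum_m\kappa_{2,m}\,\beta_m^2,\qquad
\mathcal{K}:=\sum_{m\ge1}\left(m^2+\frac12\right)v_m^2.
\]
Theorem \ref{thm:trace}, together with \eqref{eq:I} for $j=0$, gives
\[
2\left(\mathcal{N}^{\mathrm N}_{\mathbb{B}^3}(\lambda)-w_3\lambda^3\right)
\ge\int_{[0,\infty)}\left(x^2+\mathcal{B}\right)\dr\rho-\mathcal{K}
\ge2\sqrt{\mathcal{B}}\int x_+\,\dr\rho-\mathcal{K}.
\]
It is therefore enough to show that
\begin{equation}\label{eq:three}
\mathcal{K}\le\mathcal{B}\qquad\text{and}\qquad\mathcal{K}\le\left(2\int x_+\,\dr\rho\right)^2.
\end{equation}

By \eqref{eq:I} and \eqref{eq:II} with $j=0$, and then by \eqref{eq:E},
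\[
4(\mathcal{B}-\mathcal{K})=\sum_{m\ge1}(2m-1)\,v_m^2-\lambda v_0v_1\ge\frac{E_0}{3}-\lambda v_0v_1.
\]
The right-hand side is non-negative, since the definition of $E_0$ gives $E_0\ge(2\lambda-2)\,\lambda|v_0v_1|$, and $2\lambda-2>3$. This is the first inequality in \eqref{eq:three}.

For the second, we use $m^2+\frac12\le\frac12m(2m+1)$ for $m\ge1$, the Cauchy--Schwarz inequality, and Lemma \ref{lem:weyl}:
\[
\mathcal{K}^2\le\frac14\sum_m(2m+1)\,v_m^2\cdot\sum_m m(m+1)(2m+1)\,v_m^2
=\frac14\cdot\frac{2\lambda}{\pi}\cdot6w_3\lambda^3=\frac{2\lambda^4}{3\pi^2}.
\]
Hence $\mathcal{K}\le\frac{4}{15}\lambda^2\le\frac{\lambda^4}{3\lambda^2+9}$ for $\lambda^2\ge12$, and Proposition \ref{prop:rho} gives the claim. The proof of Theorem \ref{thm:main} is complete.\qed

\appendix
\section{Proofs of the auxiliary lemmas}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:sums}}\label{proof:sums}

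For $m\ge1$, the recurrence $\lambda(v_{m-1}+v_{m+1})=(2m+d-2)v_m$ gives
\[
\lambda^2\left(v_{m-1}^2-v_{m+1}^2\right)=(2m+d-2)\,\lambda v_m(v_{m-1}-v_{m+1}),
\]
and therefore
\[
E_{m-1}-E_m=\lambda v_m(v_{m-1}+v_{m+1})=(2m+d-2)\,v_m^2.
\]
Since $E_m\to0$, this proves \eqref{eq:E}.

By the definition of $\beta_m$ and \eqref{eq:rec},
\[
\lambda v_{m+1}=\beta_m+mv_m,\qquad\lambda v_m=(m+d-1)\,v_{m+1}-\beta_{m+1}.
\]
These relations give two expressions for $\lambda v_mv_{m+1}$, and show that $E_m=\lambda(\beta_mv_{m+1}-\beta_{m+1}v_m)$. Hence
\begin{align*}
v_m(\beta_m+mv_m)+v_{m+1}\bigl(\beta_{m+1}-(m+d-1)v_{m+1}\bigr)&=0,\\
\beta_m(\beta_m+mv_m)+\beta_{m+1}\bigl(\beta_{m+1}-(m+d-1)v_{m+1}\bigr)&=E_m.
\end{align*}
Multiply each line by $b_{j,m+1}$, sum over $m\ge0$, and shift the index in the second term, using $b_{j,0}=0$. By \eqref{eq:binom} and \eqref{eq:E},
\[
m\,b_{j,m+1}-(m+d-2)\,b_{j,m}=-(d-2-j)\,b_{j,m},\qquad
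\sum_m b_{j,m+1}E_m=\sum_m(2m+d-2)\,b_{j+1,m}v_m^2.
\]
So the first line yields \eqref{eq:I}, and the second yields \eqref{eq:II}.\qed

\subsection{Proof of Lemma \ref{lem:hankel}}\label{proof:hankel}

We show that every eigenvalue of $V$ is an eigenvalue of a truncated Hankel transform. For integer orders, $V^2$ is the discrete Bessel kernel of \cite{BOO00}, and a link of this kind with the continuous Bessel kernel is known, cf.\ \cite{MNS19}. We also need half-integer orders, so we give a direct argument.

Let $\alpha:=a-1\ge-\frac12$. The Hankel transform of order $\alpha$ is unitary on $L^2((0,\infty),s\,\dr s)$, by Plancherel's theorem for radial functions on $\mathbb{R}^{d-2}$. Hence the operator
\[
(\mathcal{H}g)(t):=\lambda\int_0^1J_\alpha(\lambda ts)\,g(s)\,s\,\dr s
\]
has norm at most one on $L^2((0,1),s\,\dr s)$. Set
\[
q_n(s):=\frac{s^\alpha}{n!}\left(\frac{\lambda(1-s^2)}{2}\right)^n,\qquad n\in\mathbb{N}_0,
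\]
and note that $\sum_n\|q_n\|<\infty$. Sonine's integral and the multiplication theorem \cite[Eqs.~10.22.19 and 10.23.1]{DLMF} state that, for $z>0$ and $0<t<1$,
\[
\int_0^1J_\alpha(zs)\,s^{\alpha+1}(1-s^2)^n\,\dr s=\frac{2^nn!}{z^{n+1}}J_{\alpha+n+1}(z),\qquad
J_\nu(\lambda t)=t^\nu\sum_m\frac{J_{\nu+m}(\lambda)}{m!}\left(\frac{\lambda(1-t^2)}{2}\right)^m.
\]
Taking $z=\lambda t$ and $\nu=\alpha+n+1=a+n$, we obtain
\[
(\mathcal{H}q_n)(t)=t^{-n-1}J_{a+n}(\lambda t)=\sum_m v_{m+n}\,q_m(t).
\]

The matrix $V$ is symmetric and Hilbert--Schmidt, so $V\xi=\gamma\xi$ for some non-zero $\xi\in\ell^2(\mathbb{N}_0)$ and some $\gamma$ with $|\gamma|=\|V\|$. The function $g:=\sum_n\xi_nq_n$ is non-zero, being $s^\alpha$ times a non-trivial power series in $1-s^2$. By the last formula, $\mathcal{H}g=\gamma g$. Thus $\|V\|=|\gamma|\le1$. Finally, $\sum_m v_m^2=\|Ve_0\|^2\le1$.\qed

\begin{thebibliography}{IAMC96}
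\small

\bibitem[Bau26]{Bau26} M. Baur, \emph{Exact eigenvalue counts for the disk}, preprint (2026), arXiv:2611.38739.

\bibitem[BOO00]{BOO00} A. Borodin, A. Okounkov, and G. Olshanski, \emph{Asymptotics of Plancherel measures for symmetric groups}, J. Amer. Math. Soc. \textbf{13} (2000), 481--515.

\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \url{https://dlmf.nist.gov/}.

\bibitem[FLPS23]{FLPS23} N. Filonov, M. Levitin, I. Polterovich, and D. A. Sher, \emph{P\'olya's conjecture for Euclidean balls}, Invent. Math. \textbf{234} (2023), 129--169.

\bibitem[FLPS26]{FLPS26} N. Filonov, M. Levitin, I. Polterovich, and D. A. Sher, \emph{P\'olya's conjecture for higher-dimensional Neumann balls}, preprint (2026), arXiv:2607.29305.

\bibitem[HS18]{HS18} E. M. Harrell II and J. Stubbe, \emph{Two-term, asymptotically sharp estimates for eigenvalue means of the Laplacian}, J. Spectr. Theory \textbf{8} (2018), 1529--1550.

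\bibitem[IAMC96]{IAMC96} Y. Ikebe, N. Asai, Y. Miyazaki, and D. Cai, \emph{The eigenvalue problem for infinite complex symmetric tridiagonal matrices with application}, Linear Algebra Appl. \textbf{241--243} (1996), 599--618.

\bibitem[Kel66]{Kel66} R. Kellner, \emph{On a theorem of P\'olya}, Amer. Math. Monthly \textbf{73} (1966), 856--858.

\bibitem[Kr\"o92]{Kro92} P. Kr\"oger, \emph{Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space}, J. Funct. Anal. \textbf{106} (1992), 353--357.

\bibitem[Lap97]{Lap97} A. Laptev, \emph{Dirichlet and Neumann eigenvalue problems on domains in Euclidean spaces}, J. Funct. Anal. \textbf{151} (1997), 531--545.

\bibitem[Li26a]{Li26a} Y. Li, \emph{P\'olya's conjecture for the Neumann eigenvalues on Euclidean balls}, preprint (2026), arXiv:2607.25958.

\bibitem[Li26b]{Li26b} Y. Li, \emph{P\'olya's conjecture for Neumann eigenvalues of spherical shells}, preprint (2026), arXiv:2610.31464.

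\bibitem[MNS19]{MNS19} H. Moriya, R. Nagao, and T. Sasamoto, \emph{Exact large deviation function of spin current for the one dimensional XX chain with domain wall initial condition}, J. Stat. Mech. (2019), 063105.

\bibitem[P\'ol54]{Pol54} G. P\'olya, \emph{Mathematics and plausible reasoning}, Princeton University Press, 1954.

\bibitem[P\'ol61]{Pol61} G. P\'olya, \emph{On the eigenvalues of vibrating membranes}, Proc. London Math. Soc. (3) \textbf{11} (1961), 419--433.

\bibitem[Wat44]{Wat} G. N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}
\end{document}
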